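# A short proof of strict hyperbolicity of the arbitrary order moment model for one-dimensional special relativistic Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract** This paper gives a short proof of a theorem of Kuang and Tang: their moment system for the one-dimensional special relativistic Boltzmann equation is strictly hyperbolic at every order, and its characteristic speeds are below the speed of light. In the light-cone variable, polynomials on the mass shell become Laurent polynomials in one variable, and a multiple speed is excluded by dividing an eigenfunction by one linear factor. The remaining invertibility statement follows by differentiating the definitions of the macroscopic variables. No recurrence relation, interlacing of zeros, or explicit matrix entry is needed. The known formulas for the eigenvalues and eigenvectors are recovered afterwards.

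## 1 Introduction

Grad [5] introduced the moment method in 1949, and Israel and Stewart [6], among others, carried it over to relativistic gases. An account of the relativistic theory may be found in [3]. Moment systems of Grad type can lose hyperbolicity away from equilibrium. In the non-relativistic case, Cai, Fan and Li [2] removed this defect by a regularization. Fan, Koellermeier, Li, Li and Torrilhon [4] later placed that regularization in a general framework based on operator projection.

Kuang and Tang [8] applied this framework to the one-dimensional special relativistic Boltzmann equation. For each $M\ge1$ they obtained a system of $2M+1$ equations, proved that it has $2M+1$ distinct real characteristic speeds in $(-1,1)$, and found its eigenvalues and eigenvectors [8, Theorems 5.1 and 5.2]. They subsequently derived a globally hyperbolic model in three dimensions [9].

The proof in [8] rests on two families of orthogonal polynomials. Recurrence relations between the families give an interlacing of their zeros. The interlacing locates the zeros of an auxiliary polynomial $Q_{2M}$, from which all eigenpairs are constructed. Derivative formulas for both families are then used to compute a matrix $D_M$ and its determinant.

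Part of the theorem has a well-known easy explanation. A symmetric matrix pair with one positive definite member has real eigenvalues and a basis of eigenvectors. Symmetry is the mechanism behind [4], and Boillat and Ruggeri [1] proved the bound by the speed of light for the symmetric hyperbolic relativistic moment hierarchy. However, symmetry says nothing about the multiplicity of the speeds or the invertibility of $D_M$. In non-relativistic models such as [2, 10], the speeds are distinct because they are the nodes of a Gauss quadrature. That argument does not apply directly here, since each new order adds two basis functions.

The purpose of this paper is to settle these two remaining points in a few lines each. The division argument used for the multiplicity is adapted from the classical treatment of zeros of orthogonal polynomials [11, Section 3.3], and the eigenvectors come from the reproducing kernel idea [11, Section 3.1]. Light-cone variables are standard, and Laurent polynomials on a half-line are familiar from the strong Stieltjes moment problem [7]. We are not aware of an earlier use of these devices for the present theorem. The model and the explicit formulas belong to [8], but none of the results of that paper is assumed.

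Section 2 fixes the notation. Section 3 treats a generalized eigenvalue problem for polynomials on the mass shell. Section 4 recalls the moment system, Section 5 states its properties, and Section 6 contains closing remarks. The proofs are collected in Appendices A–C. The hyperbolicity theorem needs only A.1, B.1, C.1 and C.3.

## 2 Preliminaries and notations

Take the speed of light and the rest mass equal to one. With $p^1=p\in\mathbb R$ and $p^0=\sqrt{1+p^2}$, the Boltzmann equation is
$$
p^0\partial_t f+p^1\partial_x f=Q(f,f). \tag{2.1}
$$
The form of the collision term plays no role below. Write $\langle h\rangle:=\int_{\mathbb R}h\,dp/p^0$.

For a velocity $u=\tanh\eta\in(-1,1)$, put $(U^0,U^1)=(\cosh\eta,\sinh\eta)$ and
$$
E:=U^0p^0-U^1p^1,\qquad q:=U^1p^0-U^0p^1 .
$$
The quantity $q$ is denoted by $(U^0)^{-1}p_{<1>}$ in [8]. One has
$$
E^2-q^2=1,\qquad p^0=U^0E-U^1q,\qquad p^1=U^1E-U^0q. \tag{2.2}
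$$
The substitution $p=\sinh(\eta-\vartheta)$ gives $E=\cosh\vartheta$, $q=\sinh\vartheta$ and $\langle h\rangle=\int_{\mathbb R}h\,d\vartheta$.

For a temperature $\theta=\zeta^{-1}>0$, the equilibrium weight and the specific energy are
$$
g:=\frac{\exp(-\zeta E)}{2K_1(\zeta)},\qquad e(\theta):=\langle E^2g\rangle>0, \tag{2.3}
$$
where $K_1(\zeta)=\int_0^\infty\cosh\vartheta\,\exp(-\zeta\cosh\vartheta)\,d\vartheta$. Thus $\langle Eg\rangle=1$.

In the Landau–Lifshitz frame, the density $\rho$, velocity $u$, temperature $\theta$, bulk viscous pressure $\Pi$ and diffusion current $\tilde n^1$ of a distribution $f$ are defined by
$$
\begin{gathered}
\langle Eqf\rangle=0,\qquad \langle Ef\rangle=\rho,\qquad \langle qf\rangle=-\tilde n^1,\\
\langle E^2f\rangle=\rho e(\theta),\qquad \langle q^2f\rangle=\rho\theta+\Pi .
\end{gathered} \tag{2.4}
$$
Throughout, $\rho>0$, $|u|<1$ and $\theta>0$.

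The symbol $\delta$ denotes a directional derivative with respect to the macroscopic variables at fixed $p$. In particular, $\delta\eta=\delta u/(1-u^2)$. Since $g$ decays exponentially in $p$, locally uniformly in $(u,\theta)$, all integrals below converge and may be differentiated under the integral sign.

**Lemma 2.1** *One has $e'(\theta)>0$ and*
$$
\delta E=q\,\delta\eta,\qquad \delta q=E\,\delta\eta,\qquad 
\delta g=\big(\zeta^2(E-e)\,\delta\theta-\zeta q\,\delta\eta\big)g .
$$

The proof is in Appendix A.

## 3 Polynomials on the mass shell

This section studies the matrices of multiplication by $p^0$ and $p^1$. Its two theorems are proved in Appendix B.

### 3.1 Light-cone variable

Let $V_n$ be the space of functions of $p$ that are real polynomials of degree at most $n$ in $(p^0,p^1)$, or equivalently in $(E,q)$. The variable $s:=p^0+p^1$ ranges over $(0,\infty)$, and $s^{-1}=p^0-p^1$. Hence
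$$
V_n=\operatorname{span}\{s^{-n},\dots,s^{n}\},\qquad \dim V_n=2n+1. \tag{3.1}
$$

Equip these spaces with the inner product $\langle\phi\psi g\rangle$. Applying the Gram–Schmidt process to the linearly independent functions
$$
1,\ E,\ q,\ E^2,\ Eq,\ E^3,\ E^2q,\ \dots
$$
gives an orthonormal sequence $\phi_1,\phi_2,\dots$ that depends smoothly on $(u,\theta)$. Its first $2n+1$ members span $V_n$. Fix $M\ge1$ and put $\Phi:=(\phi_1,\dots,\phi_{2M+1})^T$.

### 3.2 Generalized eigenvalues

Define the symmetric matrices
$$
\mathbf M^t:=\langle p^0\,\Phi\Phi^Tg\rangle,\qquad \mathbf M^x:=\langle p^1\,\Phi\Phi^Tg\rangle .
$$

**Theorem 3.1** *The matrix $\mathbf M^t$ is positive definite, and the problem $\mathbf M^xy=\lambda\mathbf M^ty$ has $2M+1$ distinct real eigenvalues, all in $(-1,1)$.*

**Remark 3.1** The proof uses only that $g$ is positive and has finite moments. Theorem 3.1 therefore holds for every such weight.

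### 3.3 Explicit eigenvalues and eigenvectors

This subsection serves only to recover the formulas of [8]. Let $P_n^{(\ell)}$, $\ell=0,1$, be the orthonormal polynomials, with positive leading coefficients, for the weights
$$
\omega^{(\ell)}(x)=(x^2-1)^{\ell-1/2}\exp(-\zeta x)/K_1(\zeta),\qquad x>1 .
$$
For any polynomial $F$, the substitution $x=\cosh\vartheta$ gives $\langle q^{2\ell}F(E)g\rangle=\int_1^\infty F\omega^{(\ell)}dx$, and parity in $\vartheta$ gives $\langle qF(E)g\rangle=0$. Therefore
$$
\phi_1=P_0^{(0)},\qquad \phi_{2n}=P_n^{(0)}(E),\qquad \phi_{2n+1}=qP_{n-1}^{(1)}(E)\quad(n\ge1), \tag{3.2}
$$
so that $g\Phi$ is the basis used in [8]. The matrices
$$
A^0:=\langle E\,\Phi\Phi^Tg\rangle,\qquad A^1:=\langle q\,\Phi\Phi^Tg\rangle
$$
depend only on $\theta$.

Allowing $s<0$ in (3.1) extends every $\psi\in V_n$ to both branches of the hyperbola $E^2-q^2=1$. This extension respects sums and products. Write $\psi(z,w)$ for its value at $(E,q)=(z,w)$, and set
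$$
P:=P_{M+1}^{(0)},\qquad R:=P_M^{(1)},\qquad Q_{2M}(x):=P(x)R(-x)+P(-x)R(x).
$$

**Theorem 3.2** *The polynomial $Q_{2M}$ has degree $2M$ and simple zeros $z_{\pm1},\dots,z_{\pm M}$, where $z_i>1$ and $z_{-i}=-z_i$ for $i>0$. With $w_i:=\sqrt{z_i^2-1}$, the eigenpairs of $A^1y=\hat\lambda A^0y$ are*
$$
\begin{aligned}
\hat\lambda_i&=w_i/z_i, & y_i&=R(-z_i)\,\Phi(z_i,w_i)+R(z_i)\,\Phi(-z_i,-w_i),\quad i=\pm1,\dots,\pm M,\\
\hat\lambda_0&=0, & y_0&=P(-1)\,\Phi(1,0)-P(1)\,\Phi(-1,0).
\end{aligned}
$$

These are the eigenpairs of [8, Theorem 3.7], with the components listed in the order (3.2).

## 4 Moment method by operator projection

This section recalls the model of [8]. For $M=1$, the unknown is $W=(\rho,u,\theta)^T$ and the ansatz is $f_W=\rho g$. For $M\ge2$, the unknown is
$$
W=(\rho,u,\theta,\Pi,\tilde n^1,W_6,\dots,W_{2M+1})^T,
$$
and $f_W$ is the element of $gV_M$ that satisfies (2.4) and
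$$
\langle\phi_kf_W\rangle=W_k,\qquad 6\le k\le 2M+1. \tag{4.1}
$$
Since $1=E^2-q^2$, the functions $E,q,E^2,Eq,q^2,\phi_6,\dots,\phi_{2M+1}$ form a basis of $V_M$. Hence $f_W$ exists, is unique, and depends smoothly on $W$.

The projection onto $gV_M$ is $\mathcal P_Mh:=g\,\Phi^T\langle\Phi h\rangle$. The moment system is obtained from (2.1) by projecting after the differentiation and again after the multiplication:
$$
\mathcal P_M\big(p^0\,\mathcal P_M\partial_tf_W+p^1\,\mathcal P_M\partial_xf_W\big)=\mathcal P_MQ(f_W,f_W).
$$
Define the square matrix $D_M=D_M(W)$ by
$$
D_M\,\delta W:=\langle\Phi\,\delta f_W\rangle . \tag{4.2}
$$
In the basis $g\Phi$, the system reads
$$
\mathbf M^tD_M\,\partial_tW+\mathbf M^xD_M\,\partial_xW=S(W), \tag{4.3}
$$
where $S(W)$ is the coefficient vector of the projected collision term.

**Remark 4.1** In [8], the relations (2.4) and (4.2) are written out entry by entry. For $M\ge2$, they give $-P_0^{(0)}$ as the $(1,4)$ entry of $D_M$, which the arXiv text prints with a plus sign. The first column of $D_M$ vanishes below its first entry, so this sign affects neither $\det D_M$ nor the statements below.

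## 5 Properties of the moment system

This section states the main results, which are proved in Appendix C. For $M\ge2$, consider the condition
$$
\rho e(\theta)+\rho\theta+\Pi\neq0. \tag{5.1}
$$
For $M=1$, the condition is understood to be void. It follows from the hypothesis $\Pi>-\rho\theta$ used in [8]. By (2.4), that hypothesis holds for the moments of every nonnegative, nonzero distribution. No restriction is placed on $\tilde n^1$ or on the higher moments.

**Lemma 5.1** *The matrix $D_M$ is invertible if and only if (5.1) holds.*

Under (5.1), the characteristic speeds of (4.3) are thus the eigenvalues of
$$
B_M:=(\mathbf M^tD_M)^{-1}\mathbf M^xD_M=D_M^{-1}\big((\mathbf M^t)^{-1}\mathbf M^x\big)D_M . \tag{5.2}
$$

**Theorem 5.1 (Eigenvalues and eigenvectors)** *Under (5.1), the eigenpairs of $B_M$ are*
$$
\lambda_i=\frac{u-\hat\lambda_i}{1-u\hat\lambda_i},\qquad r_i=D_M^{-1}y_i,\qquad i=-M,\dots,M,
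$$
*with $\hat\lambda_i$ and $y_i$ as in Theorem 3.2.*

**Theorem 5.2 (Hyperbolicity)** *For every $M\ge1$, the moment system (4.3) is strictly hyperbolic at every state satisfying (5.1), and in particular whenever $\Pi>-\rho\theta$. More precisely, $\mathbf M^tD_M$ is invertible, and $B_M$ has $2M+1$ distinct real eigenvalues and spectral radius less than one.*

**Remark 5.1** The proof of Theorem 5.2 uses neither Section 3.3 nor Theorem 5.1. By Lemma 5.1, condition (5.1) cannot be weakened. Its left-hand side also appears as a factor of the determinant computed in [8].

## 6 Conclusions

The strict hyperbolicity of the Kuang–Tang system was reduced to two observations. First, an eigenfunction with speed $\lambda$ cannot vanish at the momentum of a particle moving with velocity $\lambda$, so every eigenspace is one-dimensional. Second, a variation of the state that changes no moment of degree at most $M$ must be zero.

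This reverses the logic of [8]. There the zeros of $Q_{2M}$ are located in order to show that the speeds are distinct, whereas here the distinct speeds locate the zeros. The recurrence and derivative formulas of [8] remain useful for assembling the matrices in computations. The other properties studied there, such as linear stability and the dependence of the speeds on temperature, were not considered here.

## Appendix A Proofs in Section 2

### A.1 Proof of Lemma 2.1

The formulas for $\delta E$ and $\delta q$ follow from $(U^0,U^1)=(\cosh\eta,\sinh\eta)$. By (2.3), $\partial_\eta g=-\zeta qg$ and $\partial_\theta g=\zeta^2(E-c)g$ for some $c$ independent of $p$. Differentiating $\langle Eg\rangle=1$ with respect to $\theta$ gives $\langle E(E-c)g\rangle=0$, so $c=e$. Consequently
$$
e'(\theta)=\zeta^2\langle E^2(E-e)g\rangle=\zeta^2\langle E(E-e)^2g\rangle>0. \qquad\square
$$

## Appendix B Proofs in Section 3

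### B.1 Proof of Theorem 3.1

Identify $y\in\mathbb R^{2M+1}$ with $\phi=y^T\Phi\in V_M$. For $y\ne0$,
$$
y^T(\mathbf M^t\pm\mathbf M^x)y=\langle s^{\pm1}\phi^2g\rangle>0,
$$
that is, $|y^T\mathbf M^xy|<y^T\mathbf M^ty$. Hence $\mathbf M^t$ is positive definite. By the spectral theorem, the problem has a basis of real eigenvectors, and the same inequality places its eigenvalues in $(-1,1)$.

It remains to show that each eigenspace is one-dimensional. The eigenvalue equation means that
$$
\langle(p^1-\lambda p^0)\,\phi\psi g\rangle=0\qquad\text{for all }\psi\in V_M. \tag{B.1}
$$
With $\sigma:=\sqrt{(1+\lambda)/(1-\lambda)}>0$, one has
$$
p^1-\lambda p^0=\frac{1-\lambda}{2s}\,(s-\sigma)(s+\sigma).
$$
An eigenspace of dimension at least two would contain some $\phi\neq0$ that vanishes at $s=\sigma$. Then $s^M\phi$ is a polynomial of degree at most $2M$ divisible by $s-\sigma$, so $\psi:=\phi/(s-\sigma)$ belongs to $V_M$ by (3.1). For this $\psi$, equation (B.1) becomes
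$$
0=\frac{1-\lambda}{2}\Big\langle\frac{s+\sigma}{s}\,\phi^2g\Big\rangle .
$$
The right-hand side is positive, which is a contradiction. $\square$

### B.2 Proof of Theorem 3.2

Neither $P$ nor $R$ has a zero $x_0\le1$. Otherwise its inner product with its quotient by $x-x_0$ would be positive, contrary to orthogonality. In particular, $Q_{2M}(0)\ne0$. Being even, $Q_{2M}$ is therefore a nonzero polynomial of degree at most $2M$.

(i) *Eigenvalues.* At $u=0$ one has $A^0=\mathbf M^t$ and $A^1=-\mathbf M^x$. By Theorem 3.1, there are $2M+1$ distinct eigenvalues $\hat\lambda\in(-1,1)$. The eigenvalue equation says that $(q-\hat\lambda E)\phi\in V_{M+1}$ is orthogonal to $V_M$. For an eigenfunction $\phi\neq0$, (3.2) then gives
$$
(q-\hat\lambda E)\phi=aP(E)+b\,qR(E),\qquad (a,b)\ne(0,0).
$$
Suppose that $\hat\lambda\ne0$, and put
$$
z=\operatorname{sign}(\hat\lambda)\,(1-\hat\lambda^2)^{-1/2},\qquad w=\hat\lambda z=\sqrt{z^2-1}>0 .
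$$
The factor $q-\hat\lambda E$ vanishes at the two points $\pm(z,w)$ of the hyperbola, so
$$
aP(z)+bwR(z)=0,\qquad aP(-z)-bwR(-z)=0 .
$$
The determinant of this system is $-wQ_{2M}(z)$, and hence $Q_{2M}(z)=0$.

The map $\hat\lambda\mapsto z$ is injective, and at least $2M$ eigenvalues are nonzero. By the degree bound, exactly $2M$ are nonzero, and they account for all zeros of $Q_{2M}$. These zeros are therefore real and simple, with $|z|>1$. The remaining eigenvalue is $0$.

(ii) *Eigenvectors.* Put $(z_0,w_0)=(1,0)$. Each $y_i$ has the form $\alpha\Phi(z_i,w_i)+\beta\Phi(-z_i,-w_i)$, where $(\alpha,\beta)\ne(0,0)$ by the first paragraph. Consider the functional
$$
\Lambda\psi:=\alpha\,\psi(z_i,w_i)+\beta\,\psi(-z_i,-w_i),\qquad\psi\in V_{M+1}.
$$
Direct substitution, using $Q_{2M}(z_i)=0$ when $i\ne0$, shows that $\Lambda$ annihilates $\phi_{2M+2}=P(E)$ and $\phi_{2M+3}=qR(E)$. Thus the function
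$$
\phi:=y_i^T\Phi=\sum_{k=1}^{2M+3}(\Lambda\phi_k)\,\phi_k
$$
satisfies $\langle\phi\psi g\rangle=\Lambda\psi$ for all $\psi\in V_{M+1}$. It is nonzero, because $\Lambda1=\alpha+\beta$ and $\Lambda E=(\alpha-\beta)z_i$ cannot both vanish. Finally, $q-\hat\lambda_iE$ vanishes at $\pm(z_i,w_i)$, so
$$
\langle(q-\hat\lambda_iE)\,\phi\psi g\rangle=\Lambda\big((q-\hat\lambda_iE)\psi\big)=0\qquad\text{for all }\psi\in V_M .
$$
This is the equation $A^1y_i=\hat\lambda_iA^0y_i$. $\square$

## Appendix C Proofs in Section 5

### C.1 Proof of Lemma 5.1

Write $f=f_W$. Assume (5.1) and suppose that $D_M\,\delta W=0$. By (4.2),
$$
\langle\psi\,\delta f\rangle=0\qquad\text{for all }\psi\in V_M. \tag{C.1}
$$

If $M=1$, Lemma 2.1 gives
$$
\delta f=\big(\delta\rho+\rho\zeta^2(E-e)\,\delta\theta-\rho\zeta q\,\delta\eta\big)g\in gV_1 .
$$
Hence (C.1) forces $\delta f=0$. Since $1$, $E-e$ and $q$ are linearly independent, $\delta W=0$.

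Now let $M\ge2$. Differentiating the identity $\langle Eqf\rangle=0$, and using Lemma 2.1 and (2.4), gives
$$
\langle Eq\,\delta f\rangle=-\langle(E^2+q^2)f\rangle\,\delta\eta=-(\rho e+\rho\theta+\Pi)\,\delta\eta . \tag{C.2}
$$
By (C.1) and (5.1), $\delta\eta=0$, so that $\delta u=\delta E=\delta q=0$. Differentiating the other four identities in (2.4) and using (C.1) now gives
$$
\delta\rho=\delta\tilde n^1=\delta(\rho e)=\delta(\rho\theta+\Pi)=0 .
$$
Since $\rho e'(\theta)>0$, it follows that $\delta\theta=0$, and then that $\delta\Pi=0$. The basis depends on $W$ only through $(u,\theta)$, so $\delta\phi_k=0$. Therefore (4.1) and (C.1) give $\delta W_k=\langle\phi_k\,\delta f\rangle=0$ for $k\ge6$. Thus $\delta W=0$, and $D_M$ is invertible.

Conversely, suppose that (5.1) fails. Identity (C.2) holds for every $\delta W$, so $\langle Eq\,\delta f\rangle=0$ for every $\delta W$. This is a nontrivial linear relation among the rows of $D_M$. $\square$

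### C.2 Proof of Theorem 5.1

By (2.2),
$$
\mathbf M^x-\lambda\mathbf M^t=U^0\big((u-\lambda)A^0-(1-u\lambda)A^1\big).
$$
The numbers $\lambda_i$ are distinct and satisfy $u-\lambda_i=(1-u\lambda_i)\hat\lambda_i$. Theorem 3.2 therefore gives $\mathbf M^xy_i=\lambda_i\mathbf M^ty_i$, and (5.2) gives $B_Mr_i=\lambda_ir_i$. $\square$

### C.3 Proof of Theorem 5.2

The matrix $\mathbf M^t$ is invertible by Theorem 3.1, and $D_M$ is invertible by Lemma 5.1. By (5.2), $B_M$ is similar to $(\mathbf M^t)^{-1}\mathbf M^x$, which has $2M+1$ distinct eigenvalues in $(-1,1)$ by Theorem 3.1. $\square$

## References

1. G. Boillat and T. Ruggeri, Maximum wave velocity in the moments system of a relativistic gas, *Contin. Mech. Thermodyn.* 11 (1999), 107–111.
2. Z. Cai, Y. Fan and R. Li, Globally hyperbolic regularization of Grad's moment system in one dimensional space, *Commun. Math. Sci.* 11 (2013), 547–571; arXiv:1111.3409.
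3. C. Cercignani and G. M. Kremer, *The Relativistic Boltzmann Equation: Theory and Applications*, Birkhäuser, 2002.
4. Y. Fan, J. Koellermeier, J. Li, R. Li and M. Torrilhon, Model reduction of kinetic equations by operator projection, *J. Stat. Phys.* 162 (2016), 457–486; arXiv:1412.7296.
5. H. Grad, On the kinetic theory of rarefied gases, *Comm. Pure Appl. Math.* 2 (1949), 331–407.
6. W. Israel and J. M. Stewart, Transient relativistic thermodynamics and kinetic theory, *Ann. Phys.* 118 (1979), 341–372.
7. W. B. Jones, W. J. Thron and H. Waadeland, A strong Stieltjes moment problem, *Trans. Amer. Math. Soc.* 261 (1980), 503–528.
8. Y. Kuang and H. Tang, Globally hyperbolic moment model of arbitrary order for one-dimensional special relativistic Boltzmann equation, *J. Stat. Phys.* 167 (2017), 1303–1353; arXiv:1608.06555. Theorem numbers refer to the arXiv text.
9. Y. Kuang and H. Tang, Globally hyperbolic moment model of arbitrary order for three-dimensional special relativistic Boltzmann equation, arXiv:1705.03990.
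10. G. Oblapenko, M. Herty and M. Torrilhon, Sparse entropic quadrature for moment equations, arXiv:2609.29843.
11. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
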